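\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introcount}{Theorem \ref{thm:count}}
\newtheorem*{intropsi}{Theorem \ref{thm:psi}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SO}{\mathrm{SO}}
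\newcommand{\GL}{\mathrm{GL}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\hW}{\widehat W}
\newcommand{\heta}{\hat\eta}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[$\SO(p,q)$-Higgs bundles and cyclic lines]
{$\SO(p,q)$-Higgs bundles, cyclic lines and connected components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aparicio-Arroyo, Bradlow, Collier, Garc\'ia-Prada, Gothen and Oliveira constructed `exotic' components of the moduli space of $\SO(p,q)$-Higgs bundles on a compact Riemann surface, and counted all of its components for $2<p\leq q$. We give a short proof of their theorem. The exotic components are detected by a line subbundle which is cut out transversally by $p-1$ quadrics, so that its existence is an open condition, and which is characterized by its degree, so that its existence is a closed condition. To exclude further components we show that every component contains a point, possibly singular, which satisfies the usual criterion for smooth minima of the Hitchin function. Such points are then identified from the Jordan form of the Higgs field.
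\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq2$ and let $\cR(S,\G)$ be the space of conjugacy classes of reductive representations of $\pi_1(S)$ in a semisimple Lie group $\G$. When $\G$ is compact or complex, a connected component of $\cR(S,\G)$ is determined by the topological type of the associated flat bundles. For other groups there can be additional, `exotic', components. The classical examples occur for split groups \cite{Hi92} and for groups of Hermitian type \cite{BGG06}.

The first examples of a different kind were found by Aparicio-Arroyo, Bradlow, Collier, Garc\'ia-Prada, Gothen and Oliveira \cite{ABCGGO}, for $\G=\SO(p,q)$. They work with the moduli space $\cM(\SO(p,q))$ of Higgs bundles on a Riemann surface $X$ with underlying surface $S$, which is homeomorphic to $\cR(S,\SO(p,q))$ by non-abelian Hodge theory. Their main theorem consists of
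\begin{enumerate}
\item an explicit construction of exotic components for $1<p\leq q$, and
\item a proof that no others occur when $p=1$ or $2<p\leq q$.
\end{enumerate}
In this paper we give a new and much shorter proof of both parts, and hence of the resulting count.

\begin{introcount}
For $2<p\leq q$,
\[
|\pi_0(\cM(\SO(p,q)))|=2^{2g+2}+
\begin{cases}
2^{2g+1}+2p(g-1)-1&\text{if }q=p+1,\\
2^{2g+1}&\text{otherwise.}
\end{cases}
\]
\end{introcount}

\begin{remark}
The case $p=1$ is contained in Proposition \ref{prop:rankone}: the components are distinguished by their topological type, and there are $2^{2g+1}$ of them when $q>2$.
\end{remark}

The exotic components are modeled on Higgs bundles for a group of real rank one, twisted by a power of the canonical bundle $K$.

\begin{intropsi}
For $1\leq p\leq q$, the explicit map
\[
\Psi:\cM_{K^p}(\SO(1,q-p+1))\times\bigoplus_{j=1}^{p-1}H^0(K^{2j})\longrightarrow\cM(\SO(p,q))
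\]
is an isomorphism onto an open and closed subspace. If $p\geq2$, the Higgs fields in its image vanish nowhere.
\end{intropsi}

The map $\Psi$ is that of \cite{ABCGGO}. There, its image is shown to be open by computing the hypercohomology of a deformation complex weight by weight and comparing Kuranishi models, and closed by using the properness of the Hitchin fibration. We instead describe the image intrinsically. An $\SO(p,q)$-Higgs bundle has an orthogonal bundle $V$ of rank $p$, and the even powers of the Higgs field $\Phi$ define quadratic forms $Q(v,\Phi^{2i}v)$ on $V$. We call a line subbundle of $V$ \emph{cyclic} if the forms with $i<p-1$ vanish on it and the form with $i=p-1$ is nowhere zero on it. The image of $\Psi$ consists of the Higgs bundles with a cyclic line. In each fiber such a line is a transverse intersection point of $p-1$ quadrics in $\mathbb P^{p-1}$, so it survives deformation. On the other hand, semistability forces every line subsheaf of $V$ of degree $(p-1)(2g-2)$ to be cyclic, so a cyclic line also survives in limits.

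For the second part we use, as \cite{ABCGGO} does, Hitchin's method of minimizing the $L^2$-norm of the Higgs field. At smooth points there is a simple criterion for minima \cite{Hi92,BGG03}. At singular points it does not apply, and these have been handled by explicit deformations adapted to each case; see the survey \cite{Br}. Thus \cite[\S5]{ABCGGO} treats three classes of points separately, and relies on the known minima for $\GL(n,\R)$ and $\mathrm U(p,q)$ and on results about moduli of holomorphic chains. We observe that a reducible minimum can be graded in many ways, and prove that the smooth criterion holds for a suitable minimum with a suitable grading (Theorem \ref{thm:criterion}). Applied in each fiber, the criterion says that the Higgs field has at most one nontrivial Jordan block. If there is one, it produces a cyclic line. This argument finds one minimum in each component, which is all that the theorem requires. It does not reprove the list of all local minima given in \cite[\S5]{ABCGGO}.

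Several earlier works bear on the theorem and on this proof. The components for $q=p+1$ were found by Collier \cite{Co}, and those for general $q$ were predicted by Guichard and Wienhard \cite{GW}. The construction of $\Psi$ has since been extended to all magical $\mathfrak{sl}_2$-triples \cite{BCGGO}, again by means of deformation complexes. Beyrer and Pozzetti \cite{BP} and Guichard, Labourie and Wienhard \cite{GLW} obtained exotic components as spaces of positive representations. For the second part we know of no earlier proof other than that of \cite{ABCGGO}.

Our closedness argument follows the proof that opers form a closed set because their Harder--Narasimhan type is maximal \cite[Theorem 4.19]{We}; for $p=2$ it amounts to maximality of the Toledo invariant. The pair $(V,\Phi^2|_V)$ was used by Baraglia and Schaposnik \cite{BS} to study regular Hitchin fibers. Lemma \ref{lem:acyclic} is a version of \cite[Lemma 11.9]{Si94} and of an argument in \cite[\S4]{BGG03}. Testing a fixed point by an orbit which tends to it at infinity is due to Simpson \cite[Lemma 11.8]{Si94} and is also used in \cite{ABCGGO}. Finally, our choice of grading is close in spirit to the `balanced' condition of Kim and Pansu \cite{KP}. No result proved in \cite{ABCGGO} or \cite{BCGGO} is used below.

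\section{Higgs bundle background}

Throughout, $X$ is a compact Riemann surface of genus $g\geq2$ with canonical bundle $K$, and $1\leq p\leq q$. We often omit tensor product signs next to line bundles. The standard results on Higgs bundles that we quote are labeled (F1)--(F6).

\subsection{Definitions}

A \emph{$K^m$-twisted $\SO(p,q)$-Higgs bundle} $(V,W,\eta)$ consists of holomorphic orthogonal bundles $(V,Q_V)$ and $(W,Q_W)$ of ranks $p$ and $q$, an isometry $\det V\cong\det W$ called the orientation, and a holomorphic map $\eta:W\to VK^m$. When no twisting is mentioned, $m=1$. Writing $\eta^*$ for the adjoint of $\eta$, we set
\[
E=V\oplus W,\quad Q=Q_V\oplus(-Q_W),\quad \sigma=\Id_V\oplus(-\Id_W),\quad
\Phi=\begin{pmatrix}0&\eta\\ \eta^*&0\end{pmatrix}.
\]
Then $\Phi$ is skew for $Q$ and anticommutes with $\sigma$. The Higgs bundle is \emph{semistable} if $\deg(V_1\oplus W_1)\leq0$ for all isotropic subbundles $V_1\subset V$ and $W_1\subset W$ such that $V_1\oplus W_1$ is $\Phi$-invariant.

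For $\SO(1,n)$ the orientation identifies the first bundle with the determinant of the second. A $K^p$-twisted $\SO(1,n)$-Higgs bundle is therefore a pair
\[
(\hW,\heta),\qquad \heta:\hW\to IK^p,\qquad I=\det\hW,
\]
with $\hW$ orthogonal of rank $n$. It is semistable exactly when $\ker\heta$ contains no isotropic subbundle of positive degree.

By an \emph{ordinary} Higgs bundle we mean a vector bundle $F$ of degree zero with a map $\Phi:F\to FK$, with the usual notions of slope stability. We denote their moduli space by $\cN$.

\subsection{The moduli space}

\begin{itemize}
\item[(F1)] There is a quasi-projective moduli space $\cM_{K^m}(\SO(p,q))$ which universally corepresents the functor of isomorphism classes of algebraic families of semistable objects. Its points are the isomorphism classes of polystable objects. In a holomorphic family semistability is an open condition, and the semistable locus maps continuously to the moduli space \cite{Sch,GGM}.
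\item[(F2)] If an $\SO(p,q)$-Higgs bundle is semistable or polystable, then so is the ordinary Higgs bundle $(E,\Phi)$ \cite{GGM}. This gives a continuous map $\cM(\SO(p,q))\to\cN$. Two semistable ordinary Higgs bundles define the same point of $\cN$ if and only if they have the same Jordan--H\"older factors \cite{Ni}.
\item[(F3)] If $(E,\Phi)$ is a polystable ordinary Higgs bundle, then so is $(\End E,\ad_\Phi)$ \cite{Si92}.
\end{itemize}
Conversely, it is clear from the definition that $(V,W,\eta)$ is semistable if $(E,\Phi)$ is. When $p=q$, we write $\tau$ for the involution $(V,W,\eta)\mapsto(W,V,\eta^*)$ of the moduli space.

\subsection{Topological invariants}\label{sec:top}

Orthogonal bundles of rank $n$ on $X$ are classified topologically by $sw_1$ if $n=1$, and by $(sw_1,sw_2)$ if $n\geq3$, or if $n=2$ and $sw_1\neq0$. Each of these types contains a semistable bundle, namely a sum of orthogonal line bundles. Indeed, line bundles with classes $a+x,a+y,a+x+y\in H^1(X,\Z_2)$ give $(sw_1,sw_2)=(a,xy)$, and line bundles with classes $x,a+x$ give $(a,ax)$. In the remaining case the bundle is $M\oplus M^{-1}$ with $M$ an isotropic line bundle, and its type is $|\deg M|$.

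A smooth orthogonal bundle of rank at least $3$ splits off a trivial line, so it has an automorphism of determinant $-1$. Hence for $p\geq3$ the orientation does not affect the topological type of $(V,W)$. There are thus $2^{2g+2}$ types, labeled by
\[
(a,b,c)=(sw_1(V),sw_2(V),sw_2(W)).
\]

\begin{itemize}
\item[(F4)] The topological type is constant on each component of $\cM_{K^m}(\SO(p,q))$. The points with zero Higgs field and given topological type form a connected set (\cite{Ra}; see \cite{GO} for disconnected structure groups).
\end{itemize}

\section{The $\C^*$-action and its fixed points}

\subsection{The Hitchin function}

The group $\C^*$ acts on all our moduli spaces by scaling the Higgs field. The \emph{Hitchin function} $f:\cN\to\R_{\geq0}$ is the squared $L^2$-norm of the Higgs field of the polystable representative, taken in a harmonic metric. It is additive under direct sums and is unchanged by tensoring with a line bundle of degree zero. We also write $f$ for its pullback to $\cM(\SO(p,q))$.

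\begin{itemize}
\item[(F5)] The function $f$ is continuous and proper on $\cM(\SO(p,q))$. On the K\"ahler manifold of stable ordinary Higgs bundles, the action of $\R_{>0}$ is the gradient flow of a positive multiple of $f$. So for $(F,\Phi)$ stable, $t\mapsto f(F,t\Phi)$ is strictly increasing on $\R_{>0}$ unless $(F,\Phi)$ is fixed by $\C^*$ \cite{Hi87,Hi92}.
\item[(F6)] A stable ordinary Higgs bundle fixed by $\C^*$ has a holomorphic decomposition $F=\bigoplus_{j\in\Z}F^j$ with $\Phi(F^j)\subset F^{j+1}K$ \cite[Lemma 4.1]{Si92}.
\end{itemize}

In this paper a \emph{minimum} is a point of $\cM(\SO(p,q))$ at which $f$ attains its least value on the connected component of that point. By (F5) every component contains a minimum. Moreover, all stable summands of the polystable Higgs bundle $(E,\Phi)$ of a minimum are fixed by $\C^*$, since otherwise shrinking $\Phi$ would decrease $f$. In particular, the image of a minimum in $\cN$ is a fixed point.

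\subsection{Gradings and the deformation complex}

A \emph{grading} of $(V,W,\eta)$ is a pair of holomorphic decompositions $V=\bigoplus V_j$ and $W=\bigoplus W_j$, indexed by \emph{real} weights $j$, such that $\Phi$ raises weights by $1$ and pieces of weights $i$ and $j$ are orthogonal unless $i+j=0$. We identify it with the skew endomorphism $\psi$ of $E$ which acts by $j$ in weight $j$. Thus $[\psi,\Phi]=\Phi$.

The form $Q$ identifies the skew endomorphisms of $E$ with $\Lambda^2E=\fh\oplus\fm$, where
\[
\fh=\Lambda^2V\oplus\Lambda^2W,\qquad \fm=V\wedge W,\qquad
\ad_\Phi(a\wedge b)=\Phi a\wedge b+a\wedge\Phi b.
\]
A grading induces weights on $\fh$ and $\fm$. It splits the deformation complex $C:\fh\to\fm K$ into the complexes
\[
C_l:\ \fh_l\xrightarrow{\ \ad_\Phi\ }\fm_{l+1}K,\qquad l\in\R.
\]
A class in $\HH^1(C_l)$ is represented by forms $\beta\in\Omega^{0,1}(\fh_l)$ and $\phi\in\Omega^{1,0}(\fm_{l+1})$ with $\dbar\phi+[\beta,\Phi]=0$. The coboundaries are the pairs $(\dbar u,[\Phi,u])$.

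\begin{lemma}\label{lem:acyclic}
If $(E,\Phi)$ is polystable and $\HH^1(C_l)=0$, then $\ad_\Phi:\fh_l\to\fm_{l+1}K$ is an isomorphism.
\end{lemma}

\begin{proof}
By (F3), a nonzero subbundle of $\End E$ killed by $\ad_\Phi$ has degree at most $0$. By Riemann--Roch it therefore has nonzero $H^1$.

Let $N$ and $R$ be the kernel and cokernel of our map. The exact sequence
\[
0\to H^1(N)\to\HH^1(C_l)\to H^0(R)\to0
\]
gives $H^1(N)=0$ and $H^0(R)=0$. So $N=0$, and $R$ has no torsion. The trace form identifies $R^*K$ with a subbundle of $\fm_{-l-1}$ killed by $\ad_\Phi$, and $H^1(R^*K)=H^0(R)^*=0$. So $R=0$ as well.
\end{proof}

\section{Existence of exotic components}

Put $n=q-p+1$. This section is devoted to the first part of the main theorem.

\begin{theorem}[{\cite[Theorem 4.1]{ABCGGO}}]\label{thm:psi}
For $1\leq p\leq q$, formula \eqref{eq:psi} below defines a map
\[
\Psi:\cM_{K^p}(\SO(1,n))\times\bigoplus_{j=1}^{p-1}H^0(K^{2j})\longrightarrow\cM(\SO(p,q))
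\]
which is an isomorphism onto an open and closed subspace. If $p\geq2$, the Higgs fields in its image vanish nowhere.
\end{theorem}

For $p=1$ the map is the identity, so we assume $p\geq2$.

\subsection{The map $\Psi$}

Give $\cK_r=K^r\oplus K^{r-2}\oplus\dots\oplus K^{-r}$ the orthogonal structure which pairs $K^i$ with $K^{-i}$. For a pair $(\hW,\heta)$ and differentials $a=(a_2,\dots,a_{2p-2})$, define
\begin{equation}\label{eq:psi}
\Psi(\hW,\heta,a)=\left(I\cK_{p-1},\ \hW\oplus I\cK_{p-2},\
\begin{pmatrix}
\heta&a_2&a_4&\cdots&a_{2p-2}\\
0&1&a_2&\cdots&a_{2p-4}\\
\vdots&&\ddots&\ddots&\vdots\\
0&&&1&a_2\\
0&&&&1
\end{pmatrix}\right).
\end{equation}
Here $\det V=I^p$ and $\det W=I^{p-1}\det\hW$. These identifications respect the forms up to signs which depend only on $p$. We fix square roots of those signs, so that orientations of $(V,W)$ correspond to isometries $I\cong\det\hW$.

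In other words, $E=IK^{p-1}\oplus IK^{p-2}\oplus\dots\oplus IK^{1-p}\oplus\hW$. Among the line summands, $\Phi$ moves one place forward by $1$, and $2j-1$ places backward by $a_{2j}$. Its only other components are $\heta^*$, from the last line to $\hW$, and $\heta$, from $\hW$ to the first line.

\subsection{Cyclic lines}

Let $L\subset V$ be a line subbundle, and let $v$ be the inclusion, viewed as a section of $VL^{-1}$. Define
\[
\mu_m=Q(v,\Phi^mv)\in H^0(L^{-2}K^m).
\]
Then $\mu_m=0$ for odd $m$, and
\begin{equation}\label{eq:gram}
Q(\Phi^iv,\Phi^jv)=(-1)^i\mu_{i+j}.
\end{equation}

\begin{definition}
The subbundle $L$ is a \emph{cyclic line} if $\mu_m=0$ for $m<2p-2$ and $\mu_{2p-2}$ vanishes nowhere.
\end{definition}

The definition makes sense for families, by which we mean algebraic families over a scheme $T$ of finite type over $\C$, not necessarily reduced.

\begin{proposition}\label{prop:normal}
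Formula \eqref{eq:psi}, with $L=IK^{p-1}$, gives a bijection between isomorphism classes of triples $(\hW,\heta,a)$ and isomorphism classes of $\SO(p,q)$-Higgs bundles equipped with a cyclic line. The same holds for families.
\end{proposition}

\begin{proof}
Let $L$ be a cyclic line. Then $\mu_{2p-2}$ makes $I=LK^{1-p}$ an orthogonal line bundle. With this identification $\mu_{2p-2}=1$, and we obtain differentials
\[
c_{2j}=\mu_{2p-2+2j}\in H^0(K^{2j}),\qquad 1\leq j\leq p-1.
\]
By \eqref{eq:gram}, the Gram matrix of $v,\Phi v,\dots,\Phi^{2p-2}v$ has entries $\pm1$ on the antidiagonal and zeros above it. These vectors therefore span a nondegenerate subbundle $U\cong\bigoplus_{i=0}^{2p-2}LK^{-i}$ of $E$. The even powers span $V$, so
\begin{equation}\label{eq:V}
V\cong L\oplus LK^{-2}\oplus\dots\oplus LK^{2-2p}.
\end{equation}
Hence $\hW=U^\perp$ is an orthogonal subbundle of $W$ of rank $n$, and the orientation gives $I\cong\det\hW$ as above. Since $\Phi$ is skew, $\Phi(\hW)\subset VK$ is orthogonal to $v,\dots,\Phi^{2p-3}v$. So $\Phi$ restricts to a map $\heta:\hW\to LK=IK^p$. Let $\Theta$ be the assignment which sends $(V,W,\eta,L)$ to $(\hW,\heta,c)$.

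The triple $(\hW,\heta,c)$ determines the bundle $E=U\oplus\hW$ together with $L$, $\sigma$ and the orientation. It also determines the forms $Q$ and $Q(\Phi\,\cdot,\cdot)$. On $U\times U$ they are given by \eqref{eq:gram}, which involves only $\mu_m$ with $m\leq4p-3$. On $\hW\times E$ they are given by the form of $\hW$ and by $\heta$. Thus $\Theta$ is injective on isomorphism classes.

Now consider $\Psi(\hW,\heta,a)$ with $L=IK^{p-1}$. For $i\leq2p-2$, the vector $\Phi^iv$ has component $1$ in the summand $IK^{p-1-i}$, and its other components lie in earlier line summands. So $L$ is cyclic, $U$ is the sum of the line summands, and $\Theta\Psi(\hW,\heta,a)=(\hW,\heta,c)$ for some $c$. Here $c_{2j}$ is the matrix entry of $\Phi^{2p-2+2j}$ from the first line to the last, which is a sum over paths. A path through $\hW$ needs at least $4p-2$ steps, so it does not contribute. Each of the other paths contributes a monomial in the $a_{2i}$ of weighted degree $2j$ with coefficient $1$, and $a_{2j}$ itself occurs. Hence
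\[
c_{2j}=n_ja_{2j}+(\text{a polynomial in }a_2,\dots,a_{2j-2}),\qquad n_j\in\Z_{>0}.
\]
So $\Theta\Psi$ is bijective. As $\Theta$ is injective, $\Psi$ is bijective. Each step applies verbatim to families.
\end{proof}

Both of our uses of semistability rest on the following estimate.

\begin{lemma}\label{lem:degree}
Let $N=N'\oplus N''$ be a vector bundle with $\rk N'<p$, and let $\Phi:N\to NK$ exchange the two summands. Let $v:L\to N'$ be a nonzero map from a line bundle of degree $(p-1)(2g-2)$. Then the smallest $\Phi$-invariant subbundle $\langle v\rangle$ containing the image of $v$ has positive degree.
\end{lemma}

\begin{proof}
Let $m=\rk\langle v\rangle$. The maps $v,\Phi v,\dots,\Phi^{m-1}v$ give a generic isomorphism $\bigoplus_{i<m}LK^{-i}\to\langle v\rangle$. The even powers take values in $N'$, so $m\leq 2\rk N'\leq2p-2$. Therefore
\[
\deg\langle v\rangle\geq\sum_{i=0}^{m-1}(p-1-i)(2g-2)=m(2p-1-m)(g-1)>0.\qedhere
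\]
\end{proof}

\begin{lemma}\label{lem:stability}
The Higgs bundle $\Psi(\hW,\heta,a)$ is semistable if and only if $(\hW,\heta)$ is.
\end{lemma}

\begin{proof}
An isotropic subbundle of $\ker\heta$ is killed by $\Phi$. This proves the `only if' part.

Conversely, let $(\hW,\heta)$ be semistable and let $N=V_1\oplus W_1$ be isotropic and $\Phi$-invariant. Then $\rk V_1\leq p/2$. Pairing with the cyclic line gives a map $v:L\to V_1^*\subset N^*$. Lemma \ref{lem:degree}, applied to $N^*$ with the dual Higgs field, gives $\deg\langle v\rangle\geq0$; this is trivially true if $v=0$. So the annihilator $N_0\subset N$ of $\langle v\rangle$ satisfies
\[
\deg N_0=\deg N+\deg\langle v\rangle\geq\deg N.
\]
Now $N_0$ is orthogonal to every $\Phi^iL$, so it lies in $\hW$. It is also $\Phi$-invariant, and $\Phi(\hW)\subset VK$, so it lies in $\ker\heta$. Since it is isotropic, $\deg N\leq\deg N_0\leq0$.
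\end{proof}

\subsection{Proof of Theorem \ref{thm:psi}}

\begin{proposition}\label{prop:clopen}
Consider a family of semistable $\SO(p,q)$-Higgs bundles over $T$. The set $T'\subset T$ of members which have a cyclic line is open and closed, and the family over $T'$ has a unique cyclic line.
\end{proposition}

\begin{proof}
\emph{Openness.} In the bundle $\mathbb P(V)\to X\times T$ of lines in $V$, let $Z$ be the locally closed subscheme defined by
\[
Q(v,\Phi^{2i}v)=0\quad(0\leq i\leq p-2),\qquad Q(v,\Phi^{2p-2}v)\neq0.
\]
Cyclic lines are the sections of $Z$. The fibers of $\mathbb P(V)$ have dimension $p-1$, and the differentials of the $p-1$ equations along them are $2Q(\Phi^{2i}v,\cdot)$. At a point of $Z$ these are linearly independent, because the Gram matrix \eqref{eq:gram} is invertible. So $Z\to X\times T$ is \'etale.

Let $\Sigma\to T$ be the scheme of sections of $Z$ along $X$, which is open in a Hilbert scheme \cite[\S4]{Gr}. Sections of an \'etale map extend uniquely over nilpotent thickenings, so $\Sigma\to T$ is \'etale. It is injective on closed points, since by \eqref{eq:V} a cyclic line is the only line subbundle of $V$ of its degree. Hence it is an open immersion, with image $T'$. This proves that $T'$ is open, and also the last assertion.

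\emph{Closedness.} We claim that a semistable Higgs bundle has a cyclic line as soon as there is a nonzero map $v:IK^{p-1}\to V$ for some $I$ with $I^2\cong\cO$. Define $\mu_m\in H^0(K^{m-2p+2})$ from $v$ as before. Then $\mu_m=0$ for $m<2p-2$, and $\mu_{2p-2}$ is a constant. If the constant is zero, the Cayley--Hamilton theorem for $\Phi^2|_V$ shows that all $\mu_m$ vanish. Then $\langle v\rangle=V_1\oplus W_1$ is isotropic, so $\rk V_1\leq p/2$ and $\deg\langle v\rangle>0$ by Lemma \ref{lem:degree}. This contradicts semistability. So the constant is nonzero, and $v$ embeds $IK^{p-1}$ as a cyclic line.

Thus $T'$ is the union, over the $2^{2g}$ choices of $I$, of the loci where $H^0(VIK^{1-p})\neq0$. These are closed by semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:psi}]
By Proposition \ref{prop:clopen}, having a cyclic line is a locally constant property in semistable families. By (F1) it therefore defines an open and closed subspace of $\cM(\SO(p,q))$, which corepresents the families all of whose members have a cyclic line. By Propositions \ref{prop:normal} and \ref{prop:clopen} and Lemma \ref{lem:stability}, $\Psi$ identifies these families with the families of triples $(\hW,\heta,a)$ in which $(\hW,\heta)$ is semistable. The latter are corepresented by the source of $\Psi$, so the two spaces are isomorphic. For $p\geq2$, a Higgs field with a cyclic line clearly vanishes nowhere.
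\end{proof}

\section{Minima of the Hitchin function}

We now find a convenient point in each component. The first step produces a graded Higgs bundle whose deformation complex is acyclic in positive weights. The second step is linear algebra.

\subsection{A criterion which holds at singular points}

\begin{theorem}\label{thm:criterion}
Every connected component of $\cM(\SO(p,q))$ contains a minimum, represented by a Higgs bundle with a grading for which $\ad_\Phi:\fh_l\to\fm_{l+1}K$ is an isomorphism for all $l>0$.
\end{theorem}

We begin by removing repeated summands.

\begin{lemma}\label{lem:blocks}
Every component contains a minimum represented by a Higgs bundle with a decomposition $E=\bigoplus_iF_i$, and an involution $i\mapsto i^*$ of the indices, such that
\begin{enumerate}
\item each $F_i$ is invariant under $\Phi$ and $\sigma$, and is a stable ordinary Higgs bundle;
\item $Q(F_i,F_j)=0$ unless $j=i^*$;
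\item for $i\neq j$, no isomorphism of Higgs bundles $F_i\to F_j$ commutes with $\sigma$;
\item there is a grading $\psi_0$ which preserves every $F_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a polystable minimum and write $E=\bigoplus F\otimes M_F$, where the $F$ are pairwise non-isomorphic stable Higgs bundles and the $M_F$ are vector spaces. Each $F$ is fixed by $\C^*$, so it decomposes as in (F6). The involution $\sigma_F$ which acts by $(-1)^j$ on $F^j$ anticommutes with $\Phi$. By Schur's lemma, $\sigma=\bigoplus\sigma_F\otimes s_F$ for some involutions $s_F$ of the $M_F$. Diagonalizing these gives a decomposition satisfying (1).

Now regroup the summands as $\bigoplus F\otimes M_F$ according to the isomorphism class of the triple $(F,\Phi,\sigma)$. The form $Q$ pairs the part of type $F$ with the part of the dual type. If these two types differ, choose dual bases of their multiplicity spaces. If they agree, Schur's lemma shows that $Q$ is the product of a form on $F$ and a nondegenerate form on $M_F$, which is symmetric or skew. In that case split $M_F$ into hyperbolic planes and at most one line. We obtain a decomposition satisfying (1) and (2), in which (3) holds among the indices fixed by the involution.

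For each pair $i\neq i^*$, tensor $F_i$ by a line bundle of degree zero and $F_{i^*}$ by its inverse. This changes neither the component nor the value of $f$. For a general choice of these line bundles, the determinant of each such summand differs from that of every other summand. Then (3) holds.

Finally, let $\psi_i$ be the endomorphism of $F_i$ which acts by $j$ on $F_i^j$, shifted by a constant so as to be traceless. It commutes with $\sigma$. By Schur's lemma it is the only traceless holomorphic endomorphism of $F_i$ with $[\psi_i,\Phi]=\Phi$. Hence $\psi_{i^*}=-\psi_i^T$ under the identification $F_{i^*}\cong F_i^*$, and $\psi_0=\bigoplus\psi_i$ is a grading.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $x$ be a minimum as in Lemma \ref{lem:blocks}.

\emph{Step 1: choice of the grading.} For real numbers $\zeta_i$ with $\zeta_{i^*}=-\zeta_i$, the endomorphism $\psi=\psi_0+\sum\zeta_i\Id_{F_i}$ is again a grading. The complex $C$ is a direct sum of complexes $C^{ij}=C^{ji}$, where $C^{ij}$ is the part with values in $F_i\wedge F_j$. Passing from $\psi_0$ to $\psi$ adds $\zeta_i+\zeta_j$ to all weights of $C^{ij}$. Therefore
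\[
k=\max\big(\{0\}\cup\{l:\HH^1(C_l)\neq0\}\big)
\]
is the maximum of finitely many affine functions of $\zeta$. Being bounded below, it attains its least value. Choose $\zeta$ so that $k$ is least and, subject to this, so that $\dim\HH^1(C_k)$ is least. By Lemma \ref{lem:acyclic},
\begin{equation}\label{eq:iso}
\ad_\Phi:\fh_l\to\fm_{l+1}K\ \text{ is an isomorphism for all }l>k.
\end{equation}
It remains to prove that $k=0$, so suppose that $k>0$.

Let $J$ be the nonempty set of indices $i$ such that $\HH^1(C^{ij}_k)\neq0$ for some $j$. We claim that $J^*=J$. If $i\in J$ and $i^*\notin J$, decrease $\zeta_i$ and increase $\zeta_{i^*}$ by the same small amount. The weights of $\HH^1(C)$ below $k$ stay below $k$. Those equal to $k$ do not involve $i^*$, so none of them increases, and those which involve $i$ decrease. This contradicts the choice of $\zeta$ and proves the claim. In particular, $E_J=\bigoplus_{i\in J}F_i$ is a nondegenerate summand of $E$.

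\emph{Step 2: a deformation.} Choose a cocycle $(\beta_1,\phi)$ for $C_k$, with values in $\Lambda^2E_J$, whose class has a nonzero component in every nonzero $\HH^1(C_k^{ij})$. Then
\begin{equation}\label{eq:nonzero}
(\beta_1,\phi)|_{F_j}\ \text{ is not a coboundary for any }j\in J,
\end{equation}
where the restriction is regarded as a cocycle for $\Hom(F_j,E_J)\to\Hom(F_j,E_J)K$. Indeed, $\Hom(F_j,E_J)=F_{j^*}\otimes E_J$. Restriction to $F_j$ embeds $\bigoplus_{i\in J}C^{j^*i}$ as a direct summand of this complex and kills the other $C^{ab}$. So \eqref{eq:nonzero} follows from $j^*\in J$.

By \eqref{eq:iso} there are unique forms $\beta_r\in\Omega^{0,1}(\fh_{rk})$, $r\geq2$, such that
\[
[\beta_r,\Phi]=-[\beta_{r-1},\phi].
\]
They take values in $\Lambda^2E_J$, and they vanish for large $r$ because $k>0$. For $s\in\C$ put
\[
\dbar_s=\dbar+\sum_{r\geq1}s^r\beta_r,\qquad\Phi_s=\Phi+s\phi.
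\]
The cocycle condition and the recursion say that $\dbar_s\Phi_s=0$. So we have a holomorphic family of $\SO(p,q)$-Higgs bundles $E(s)=E_J(s)\oplus E_J^\perp$, and they are semistable for small $s$. For $t>0$, conjugation by $t^{-\psi}$ carries $(\dbar_1,t\Phi_1)$ to $(\dbar_s,\Phi_s)$ with $s=t^{-k}$. Hence $E(1)$ is semistable, and its class $y$ satisfies
\[
\lim_{t\to\infty}t\cdot y=x.
\]

\emph{Step 3: the contradiction.} The point $y$ lies in the component of $x$, and $f(y)\leq f(x)$ by (F5). So $y$ is a minimum. Its image in $\cN$ is thus a fixed point, and so equals the image of $x$. By (F2), the Jordan--H\"older factors of $E_J(1)$ are the $F_i$ with $i\in J$. In particular there is a nonzero map of Higgs bundles $u:F_i\to E_J(1)$ for some $i$. Since $\sigma u\sigma$ is another such map, we may assume that $\sigma u=\pm u\sigma$.

The equations satisfied by $u$ are
\[
\dbar u+\sum_r\beta_ru=0,\qquad[\Phi,u]+\phi u=0.
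\]
Decompose $u=\sum u_l$ by weight, and let $u_m$ be the nonzero term of lowest weight. The lowest weight parts of the equations say that $u_m:F_i\to E_J$ is a map of the undeformed Higgs bundles. Each of its components $F_i\to F_j$ is zero or an isomorphism. By Lemma \ref{lem:blocks}(3) and $\sigma u_m=\pm u_m\sigma$, only one is nonzero. So $u_m$ is an isomorphism onto some $F_j$ with $j\in J$. The parts of the equations whose weight is higher by $k$ read
\[
\dbar u_{m+k}+\beta_1u_m=0,\qquad[\Phi,u_{m+k}]+\phi u_m=0.
\]
Thus $(\beta_1,\phi)|_{F_j}$ is the coboundary of $-u_{m+k}u_m^{-1}$, contradicting \eqref{eq:nonzero}.
\end{proof}

\subsection{The Jordan form of the Higgs field}

In the next lemma, $V$, $W$ and $\Phi$ denote the fibers of a graded Higgs bundle at one point of $X$, at which $K$ has been trivialized.

\begin{lemma}\label{lem:jordan}
Assume that $p\neq2$ and $q\neq2$, that not all weights of $E$ are zero, and that $\ad_\Phi$ is injective on $\fh_l$ for all $l>0$. Then $p\geq3$ and the following hold, after exchanging $V$ and $W$ if necessary when $p=q$.
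\begin{enumerate}
\item The weights of $V$ are $1-p,3-p,\dots,p-1$, and $\Phi^{2p-2}(V_{1-p})\neq0$.
\item If $q\neq p+1$, the weights of $W$ are $2-p,4-p,\dots,p-2$ together with $q-p+1$ additional zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a Jordan basis for the nilpotent map $\Phi$ in which every vector lies in some $V_j$ or $W_j$. The basis is a union of \emph{strings} $e,\Phi e,\dots,\Phi^{\ell-1}e$, which alternate between $V$ and $W$. We call the last vector of a string its \emph{end}, and we call the string \emph{long} if $\ell\geq2$.

The form $Q$ identifies $(E,\Phi)$ with $(E^*,-\Phi^T)$. By uniqueness of the graded Jordan form, we can therefore match each string with a \emph{mirror} string, whose pattern of spaces and weights is obtained by reversing the order and negating the weights. A string with a symmetric pattern is taken to be its own mirror. The weights of the ends of a string of length $\ell$ and of its mirror add up to $\ell-1$.

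Let $a$ and $b$ be the ends of two different strings. The hypothesis on $\ad_\Phi$ enters only through two rules.
\begin{itemize}
\item[(A)] If $a$ and $b$ both lie in $V$ or both lie in $W$, then $\wt a+\wt b\leq0$. Indeed, $\ad_\Phi$ kills $a\wedge b\in\fh$.
\item[(B)] If they lie in different spaces and both strings are long, then $\wt a+\wt b\leq1$. Indeed, if $a'$ and $b'$ precede $a$ and $b$, then $\ad_\Phi$ kills $a'\wedge b-a\wedge b'\in\fh$.
\end{itemize}

Suppose that a long string differs from its mirror. By (A) and (B), the two have length $2$ and have ends $a\in V$ and $b\in W$ with $\wt a+\wt b=1$. The roles of $V$ and $W$ are symmetric in this paragraph, so assume that $\wt a\geq\frac12$. The two strings contain exactly two vectors of $V$. As $\dim V\neq2$, a third string meets $V$. Replacing it by its mirror if necessary, we may assume that its length $\ell$ and its end $c$ satisfy $\wt c\geq\frac{\ell-1}2\geq0$. By (A), $c\in W$. So this string is long, and $\wt c\geq\frac12$. Now (B) gives $\wt a=\frac12$. Then $\wt b=\frac12$, and the pair $b,c$ violates (A).

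So every long string is its own mirror. It then has odd length, and its end has weight at least $1$. By (A) and (B) there is at most one long string. The other strings are single vectors, and within each of $V$ and $W$ their weights are symmetric about $0$. By (A), the single vectors in either space all have weight $0$, unless there are exactly two of them. As $p,q\neq2$ and some weight is nonzero, a long string does exist. By (A) again, the space which contains its end has no single vectors.

If that space is $V$, the long string has length $2p-1\geq3$, and there are $q-p+1$ single vectors, all in $W$. This gives (1) and (2). If that space is $W$, the long string has length $2q-1\leq p+q$. Then either $q=p$, and we exchange $V$ and $W$, or $q=p+1$ and the string spans $E$, which gives (1). In the last case $p\neq1$ because $q\neq2$. So $p\geq3$ in all cases.
\end{proof}

\subsection{Summary}

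\begin{proposition}\label{prop:points}
Assume that $p\neq2$ and $q\neq2$, and consider a component of $\cM(\SO(p,q))$ which has no point with zero Higgs field. Then $p\geq3$ and, after applying $\tau$ if necessary when $p=q$, the component contains a point $\Psi(\hW,\heta,a)$. If $q\neq p+1$, this point can be chosen with $\heta=0$.
\end{proposition}

\begin{proof}
Take the graded Higgs bundle given by Theorem \ref{thm:criterion}. Since $\Phi\neq0$, some weight is nonzero, so Lemma \ref{lem:jordan} applies at every point of $X$. When $p=q$, exactly one of $V$ and $W$ has the weight $p-1$. So the exchange is needed either at all points or at none, and we may assume that it is not needed.

Then $L=V_{1-p}$ is a line bundle, and $\Phi^{2p-2}:L\to V_{p-1}K^{2p-2}$ vanishes nowhere. As $L$ pairs only with $V_{p-1}$, it is a cyclic line. So the Higgs bundle is of the form $\Psi(\hW,\heta,a)$ by Proposition \ref{prop:normal}. The subbundle $U$ in the proof of that proposition accounts for the weights $1-p,2-p,\dots,p-1$. If $q\neq p+1$, it follows from Lemma \ref{lem:jordan}(2) that $\hW=U^\perp$ has weight $0$. But $\heta$ raises weights by $1$ and takes values in $LK$, and $L$ has weight $1-p\neq1$. Hence $\heta=0$.
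\end{proof}

\section{The connected components of $\cM(\SO(p,q))$}

We first count the components of the source of $\Psi$. The case $p=1$ is the count for $\cM(\SO(1,n))$ itself.

\begin{proposition}\label{prop:rankone}
Let $p=1$ or $p\geq3$. The components of $\cM_{K^p}(\SO(1,n))$ are distinguished by the topological type of $\hW$, and their number is
\[
\begin{cases}
2^{2g}&\text{if }n=1,\\
2^{2g+1}-1+p(2g-2)&\text{if }n=2,\\
2^{2g+1}&\text{if }n\geq3.
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $n\geq3$ and put $q=p+n-1$. By Theorem \ref{thm:psi} and Proposition \ref{prop:points}, every component contains a point with $\heta=0$. By \S\ref{sec:top} and (F4), there is exactly one component for each of the $2^{2g+1}$ topological types.

Let $n=1$, or let $n=2$ and $sw_1(\hW)\neq0$. Then $\hW$ has no nonzero isotropic subbundle, so we can scale $\heta$ to zero through semistable pairs. We can do the same if $\hW=M\oplus M^{-1}$ with $\deg M=0$. By (F4), this gives $2^{2g}$ components for $n=1$, and $2(2^{2g}-1)+1$ components for $n=2$.

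There remains the case $\hW=M\oplus M^{-1}$ with $d=\deg M>0$. Here $I\cong\cO$, and semistability means that $\heta|_M:M\to K^p$ is nonzero. This is possible exactly when $d\leq p(2g-2)$. We can scale $\heta|_{M^{-1}}$ to zero. The pair is then determined by the divisor of $\heta|_M$, which ranges over the connected symmetric product $\mathrm{Sym}^{p(2g-2)-d}X$. So each of the $p(2g-2)$ values of $d$ gives one more component.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.1]{ABCGGO}}]\label{thm:count}
For $2<p\leq q$,
\[
|\pi_0(\cM(\SO(p,q)))|=2^{2g+2}+
\begin{cases}
2^{2g+1}+2p(g-1)-1&\text{if }q=p+1,\\
2^{2g+1}&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
By \S\ref{sec:top} and (F4), exactly $2^{2g+2}$ components contain a point with zero Higgs field. By Theorem \ref{thm:psi} and Proposition \ref{prop:points}, the union of the remaining components is the image of $\Psi$ if $p<q$, and is the union of the images of $\Psi$ and $\tau\Psi$ if $p=q$. For $p<q$ the formula now follows from Proposition \ref{prop:rankone} with $n=q-p+1$.

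For $p=q$ each of the two images has $2^{2g}$ components, and it remains to see that they are disjoint. In the image of $\Psi$ we have $W=I\oplus I\cK_{p-2}$, which has no line subbundle of degree $(p-1)(2g-2)$. In the image of $\tau\Psi$ the bundle $W$ does have one.
\end{proof}

The proof also shows how the components are distributed among the topological types. For example, we recover the following count from \cite[\S6]{ABCGGO}.

\begin{corollary}
Let $2<p<q-1$. The number of components of $\cM(\SO(p,q))$ of type $(a,b,c)$ is $2$ if $p$ is odd and $b=0$. It is $2^{2g}+1$ if $p$ is even and $a=b=0$. In all other cases it is $1$.
\end{corollary}

\begin{proof}
Each type has one component containing points with zero Higgs field. The other components are labeled by $sw_1(\hW)$ and $sw_2(\hW)$. In \eqref{eq:psi} the planes $IK^j\oplus IK^{-j}$ have trivial Stiefel--Whitney classes, and $sw_1(I)^2=0$. So the type of $\Psi(\hW,\heta,a)$ is $(p\cdot sw_1(\hW),0,sw_2(\hW))$.
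\end{proof}

By the non-abelian Hodge correspondence \cite{GGM}, the same counts hold for the representation variety $\cR(S,\SO(p,q))$.

\end{document}
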